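\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}

\def\ann{\operatorname{Ann}}
\def\cok{\operatorname{Coker}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Tor{\operatorname{Tor}}
\def\Hom{\operatorname{Hom}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\RG{\mathbf{R}\Gamma}
\def\height{\operatorname{ht}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\n{\mathfrak{n}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\V{\mathrm{V}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
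\def\cD{\mathcal{D}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\cT{\mathcal{T}}
\def\cU{\mathcal{U}}
\def\cW{\mathcal{W}}
\def\cZ{\mathcal{Z}}

\begin{document}
\allowdisplaybreaks
\title[An optimal bound for the stability of depths]{An optimal bound for the stability of depths of localizations of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be an ideal of a commutative noetherian ring $R$, and let $M$ be a finitely generated $R$-module.
Under additional assumptions on $R$ or $M$, Kimura proved that there is an integer $k$ such that the depth of $(M/I^tM)_\p$ is constant for $t\ge k$ at every prime ideal $\p$.
We give a formula for such an integer $k$ that holds without any assumption.
It involves the $a^*$-invariant of the associated graded module and the analytic spread, and it is linear in the Bass numbers of finitely many modules $I^jM/I^{j+1}M$.
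We show that the formula is attained for all prescribed values of these invariants.
\end{abstract}
\maketitle

\section{Introduction}

A ring will mean a commutative noetherian ring.
Fix a ring $R$, an ideal $I$ of $R$ and a finitely generated $R$-module $M$.
Brodmann \cite{B1,B2} showed that the associated primes of $M/I^tM$, and the grade of a given ideal on it, do not depend on $t$ when $t$ is large; see also Kodiyalam \cite{Ko}.
Rotthaus and \c{S}ega \cite{RS} and Kimura \cite{K1} looked for one integer $k>0$ that serves all localizations, that is, one for which
\begin{equation}\tag{$*$}\label{star}
\depth(M/I^tM)_\p=\depth(M/I^kM)_\p\quad\text{for all $t\ge k$ and all $\p\in\spec R$.}
\end{equation}
By \cite[Theorem 1.1]{K1}, such an integer exists when $M$ or some $M/I^nM$ is Cohen--Macaulay.
It also exists when $\bar R=R/(I+\ann_RM)$ is semi-local, or quasi-excellent and catenary, or acceptable, or a quotient of a Cohen--Macaulay ring.
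The journal version of \cite{K1} treats CM-excellent rings.
These proofs use ascending chains of open sets and give no estimate for $k$.

The closest quantitative result known to us is due to Chardin, Jouanolou and Rahimi \cite[Proposition 3.1 and Theorem 3.3]{CJR}.
Beyond the Castelnuovo--Mumford regularity of a graded module, the depths of its components are at least their limit, and they stay at the limit once they reach it.
This does not say how long it takes to reach the limit.
For related recent work over polynomial rings we refer to Wang, Lu and Wang \cite{WLW}, and for bounds special to monomial ideals to Trung \cite{Tr}.

Our aim is to bound this waiting time optimally, over an arbitrary ring.
Put $G_j=I^jM/I^{j+1}M$ and $G=\bigoplus_{j\ge0}G_j$.
Fix an integer $a\ge0$ with $a>a^*(G)$; see Definition \ref{def graded}.
Any $a\ge0$ greater than the regularity of $G$ will do.
For $\p\in\supp(M/IM)$ we set
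$$
\ell=\ell(\p)=\dim(G\otimes_R\kappa(\p)),\qquad d=d(\p)=\inf_{j\ge a}\depth(G_j)_\p,
$$
so that $\ell(\p)$ is the analytic spread of $I_\p$ on $M_\p$.
Writing $\mu^i(\p,-)$ for the Bass numbers, we define
$$
k(\p)=a+\ell+\sum_{i=1}^{\ell-1}\binom{\ell-2}{i-1}\,\mu^{d+i}(\p,G_{a+\ell-1-i}).
$$
The sum is empty if $\ell\le1$.
Our main result reads as follows; critical primes are introduced in Definition \ref{def critical}.

\begin{thm}\label{main}
Let $R$ be any ring, $I$ an ideal of $R$, and $M$ a finitely generated $R$-module.
\begin{enumerate}[\rm(1)]
\item For all $\p\in\supp(M/IM)$ and all $t\ge k(\p)$, one has
$$
\depth(M/I^tM)_\p=\min\{\depth M_\p,\ d(\p)\}.
$$
\item Let $\Sigma$ be the set of those $\p\in\supp(M/IM)$ which are critical for $G$ and satisfy $d(\p)<\dim(M/IM)_\p$.
Then $\Sigma$ is finite, and \eqref{star} holds with
$$
k=\max\big(\{a+1\}\cup\{k(\p)\mid\p\in\Sigma\}\big).
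$$
\item Both bounds are optimal.
Given integers $a\ge0$, $\ell\ge2$ and $b_1,\dots,b_{\ell-1}\ge0$, there exist a regular local ring $(R,\m)$ of dimension $2\ell$, an ideal $I$ and a module $M$ with
$$
a^*(G)=a-1,\quad \ell(\m)=\ell,\quad \mu^{d(\m)+i}(\m,G_{a+\ell-1-i})=b_i\quad(1\le i<\ell),
$$
such that $k=k(\m)$ and $\depth M/I^{k-1}M\ne\depth M/I^kM$.
If $R$ is only required to be local, then one can take $M=R$.
\end{enumerate}
\end{thm}

The bound is attained for $\ell=1$ as well (Example \ref{ex one}).
The examples in (3) also show that no bound exists in terms of $\dim R$, $\ell$ and the regularity of $G$ alone.

The set $\Sigma$ is defined using the whole graded module $G$.
Our second result says that, over any ring, finitely many of the $R$-modules $G_j$ already control $k$.
It gives a bound that is uniform in $I$ and $M$ as well as in $\p$.

\begin{thm}\label{main2}
Let $R$ be any ring, $N$ a finitely generated $R$-module and $r\ge2$ an integer.
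There is an integer $\beta$, depending only on $N$ and $r$, with the following property.
If $I$ is generated by $r$ elements and each of $G_a,\dots,G_{a+r-1}$ is isomorphic to a direct summand of $N$, then \eqref{star} holds with $k=a+r+2^{r-2}\beta$.
\end{thm}

Here $\beta$ is the largest of finitely many Bass numbers of $N$.
For local rings and for quotients of regular rings, Betti numbers can be used instead (Corollary \ref{betti}).

The key step is Proposition \ref{sections}, which bounds the first twist in which a complex on projective space has a section.
For a sheaf whose diagonal cohomology vanishes, it follows from Mumford's lemma \cite[Lecture 14]{Mu}.
The principle of bounding invariants of sheaves by their cohomology diagonal comes from the work of Brodmann and his coauthors; see \cite{BJL}.
Our use of generic freeness to compare different primes follows \cite{RS}, \cite{K1} and especially \cite[Section 3]{K2}.

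Section 2 fixes notation and contains lemmas on depth.
Section 3 establishes the bounds for the components of a graded module.
Section 4 deduces Theorems \ref{main} and \ref{main2} and constructs the extremal examples.

\section{Definitions and lemmas}

Here we collect what is needed about graded modules, depths of complexes and projective space.

\begin{dfn}\label{def graded}
A \emph{homogeneous $R$-algebra} is a graded ring $A=\bigoplus_{j\ge0}A_j$ with $A_0=R$ that is generated over $R$ by $A_1$.
For a finitely generated graded $A$-module $E$, put
$$
a^*(E)=\sup\{j\mid H^i_{A_+}(E)_j\ne0\text{ for some }i\}.
$$
It is at most the regularity of $E$, and so $a^*(E)<\infty$.
We regard $G$ as a module over the Rees algebra of $I$.
\end{dfn}

Complexes are indexed cohomologically, and $\inf X=\inf\{i\mid H^i(X)\ne0\}$.
We write $\tau^{\le c}$ and $\tau^{>c}$ for the canonical truncations.
The Koszul cochain complex of a sequence $\bm x$ on $N$ is $K(\bm x;N)$, and its cohomology is $H^i(\bm x;N)$.

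Let $(R,\m,\kappa)$ be local and $X$ a complex with $\inf X>-\infty$.
Its depth is $\depth X=\inf\RHom_R(\kappa,X)$; in particular $\depth0=\infty$.
The following standard facts will be used freely; see \cite{FI}.
\begin{itemize}
\item A complex over a quotient ring $D\ne0$ of $R$ has the same depth over $D$ and over $R$.
By adjunction, $\depth\RHom_R(D,X)=\depth X$.
\item For an exact triangle $X'\to X\to X''\to$, the depth of $X$ is at least $\min\{\depth X',\depth X''\}$.
It equals $\depth X'$ if $\depth X'<\depth X''$.
\item If $X^i=0$ for $i\ll0$, then $\depth X\ge\inf_i\{i+\depth X^i\}$.
\item If $X$ is perfect, then $\depth X=\depth R+\inf(\kappa\otimes^{\mathbf L}_RX)$.
\end{itemize}

\begin{lem}\label{koszul}
Let $(R,\m,\kappa)$ be local, $\p=(\bm x)$ a prime ideal and $N$ a finitely generated $R$-module.
If all $H^i(\bm x;N)$ are free over $R/\p$, then
$$
\depth N=\depth N_\p+\depth R/\p.
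$$
\end{lem}

\begin{proof}
We may assume $N\ne0$.
Put $X=K(\bm x;N)$ and $g=\inf X$.
Freeness gives $g=\inf X_\p=\depth N_\p$.
Since $\bm x$ kills $\kappa$, the complex $\RHom_R(\kappa,X)$ is a direct sum of complexes $\RHom_R(\kappa,N)[-u]$ with $u\ge0$, and $u=0$ occurs.
Thus $\depth X=\depth N$.
In the triangle $H^g(X)[-g]\to X\to\tau^{>g}X\to$, the first term has depth $g+\depth R/\p$ and the third has larger depth.
\end{proof}

\begin{lem}\label{cover}
Suppose that an element $f_\p\in R\setminus\p$ is given for each $\p\in\spec R$.
Then finitely many of the sets $\V(\p)\setminus\V(f_\p)$ cover $\spec R$.
\end{lem}

\begin{proof}
Otherwise there is a minimal closed set that is not contained in a finite union of these sets.
It is irreducible, say $\V(\p)$.
The smaller closed set $\V(\p)\cap\V(f_\p)$ is contained in a finite union, and hence so is $\V(\p)$, a contradiction.
\end{proof}

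The next lemma is needed only for Theorem \ref{main2}.
It controls infinitely many Ext modules at once, which matters when $R$ has infinite dimension.

\begin{lem}\label{tail}
Let $\p\in\spec R$, let $N$ be a finitely generated $R$-module and $c$ an integer.
Put $D=R/\p$ and $X=\RHom_R(D,N)$.
There is $f\in R\setminus\p$ such that, for all $\q\in\V(\p)\setminus\V(f)$, the $D_\q$-modules $H^i(X)_\q$ with $i\le c$ are free and
$$
\depth(\tau^{>c}X)_\q>c+\depth D_\q.
$$
\end{lem}

\begin{proof}
Write $\delta(\q)=\depth D_\q$.
We say that a statement holds \emph{generically} if it holds for all $\q$ in a nonempty open subset of $\V(\p)$.
A finitely generated $D$-module is generically free, which gives the first assertion.
It also shows that $\depth L_\q\ge\delta(\q)$ generically for each finitely generated $R$-module $L$ supported in $\V(\p)$.

Consider complexes $Y$ of $R$-modules with $\inf Y>-\infty$ whose cohomology modules are finitely generated and supported in $\V(\p)$.
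Call such a complex \emph{good} if, for each $u\in\Z$, one has $\depth(\tau^{>u}Y)_\q>u+\delta(\q)$ generically.
Shifts and direct summands of good complexes are good.
We represent $\tau^{>u}Y$ by the complex $\cok(Y^u\to Y^{u+1})\to Y^{u+2}\to\cdots$.

Let $0\to Y'\to Y\to Y''\to0$ be an exact sequence with $Y'$ and $Y''$ good.
By the snake lemma there is an exact sequence
$$
0\to L[-u-2]\to\tau^{>u+1}Y'\to\tau^{>u+1}Y\to\tau^{>u+1}Y''\to0
$$
with $L\subseteq H^{u+2}(Y')$.
Hence $\tau^{>u+1}Y$ generically has depth at least $u+1+\delta(\q)$.
The same is true of $H^{u+1}(Y)[-u-1]$, and therefore of $\tau^{>u}Y$.
So $Y$ is good.

Let $F$ be a resolution of $D$ by finitely generated free $R$-modules, and let $L$ be a finitely generated $D$-module.
Then $Y=\Hom_R(F,L)$ is good.
Indeed, all terms of $(\tau^{>u}Y)_\q$ are free over $D_\q$ as soon as $L_\q$ and $\cok(Y^u\to Y^{u+1})_\q$ are.
Now let $\bm x$ generate $\p$.
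The complex $K(\bm x;N)$ is bounded, and its cohomology modules are finitely generated $D$-modules.
By the previous paragraph, $\RHom_R(D,K(\bm x;N))$ is good.
As $\bm x$ kills $D$, this complex has $X$ as a direct summand.
\end{proof}

For a complex $\cC$ of sheaves on projective space, $\cH^q(\cC)$ denotes a cohomology sheaf and $H^q(\cC)$ a hypercohomology module.
Over a field we put $h^q(\cC)=\dim H^q(\cC)$.
We use Beilinson's theorem \cite{Be} in two forms; for (B2) over a ring see \cite{St}.
\begin{enumerate}
\item[(B1)] Over a field $K$, each bounded complex of coherent sheaves on $\PP^m_K$ is isomorphic, in the derived category, to a bounded complex of finite direct sums of the bundles $\Omega^i(i)$ with $0\le i\le m$.
\item[(B2)] Let $D$ be a ring and $a\in\Z$, and put $\cU=\bigoplus_{j=a}^{a+m}\cO(-j)$ on $\PP^m_D$.
Then $\RHom(\cU,-)$ is an equivalence from the derived category of quasi-coherent sheaves to the derived category of right modules over the associative algebra $\operatorname{End}(\cU)$.
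If $D$ is a field, bounded complexes of coherent sheaves correspond to complexes with finite-dimensional total cohomology.
\end{enumerate}
The bundle $\Omega^i(i)$ is a subbundle of a trivial bundle, its endomorphisms are scalars, and its determinant is $\cO(-\binom{m-1}{i-1})$ for $1\le i\le m$.
For $0\le i,j\le m$, Bott's formula says that $\RG(\Omega^j(j-i))$ is $K[-i]$ if $i=j$, and is zero otherwise.

\section{The depths of the components of graded modules}

The goal of this section is to bound the degree from which the depths of the components of a graded module are constant.
We begin with the geometric statement behind all of our bounds.

\begin{prop}\label{sections}
Let $K$ be a field and $\cC$ a complex on $\PP^m_K$ with coherent cohomology sheaves.
Suppose that $\cH^q(\cC)=0$ for $q<e$ and that $\cT=\cH^e(\cC)\ne0$.
Then $H^e(\cC(n))=H^0(\cT(n))$ is nonzero for all
$$
n\ge b(\cC):=\sum_{i=1}^m\binom{m-1}{i-1}h^{e+i}(\cC(-i)).
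$$
\end{prop}

\begin{proof}
We may assume that $K$ is algebraically closed and $e=0$.
Replacing $\cC$ by $\tau^{\le m}\cC$ changes neither $\cT$ nor $b(\cC)$, so we may assume that $\cC$ is bounded.
We use induction on $m$.
The assertion is clear if $\cT$ has finite support, and this covers $m=0$.
Let $m\ge1$.

\emph{Case 1: the support of $\cT$ is $\PP^m$.}
Represent $\cC$ by a complex $\cB$ as in (B1).
After cancelling contractible summands, all components $\Omega^i(i)\to\Omega^i(i)$ of the differential are zero.
Bott's formula then shows that $\Omega^i(i)$ occurs in $\cB^0$ exactly $h^i(\cC(-i))$ times.
Therefore $\det\cB^0\cong\cO(-b(\cC))$.

Let $\cZ$ and $\cW$ be the kernel and the image of $\cB^0\to\cB^1$.
Since $\cT$ is a quotient of $\cZ$, the rank $z$ of $\cZ$ is positive.
Both $\cZ$ and $\cW$ embed in trivial bundles.
In particular, they are locally free on an open set $U$ whose complement has codimension at least two.
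Every line bundle on $U$ is the restriction of some $\cO(c)$, and sections of vector bundles extend uniquely from $U$ to $\PP^m$.
On $U$, the embedding of $\cW$ gives a nonzero map $\det\cW\to\cO$, so $\det\cW$ has nonpositive degree.
It follows that $\det\cZ\cong\cO(-c)$ on $U$ with $c\le b(\cC)$.

The embedding of $\cZ$ gives a map $\varphi\colon\cZ\to\cO^z$ that is bijective at the generic point.
So the map
$$
\textstyle\bigwedge^{z-1}\varphi^\vee\colon\ \cO^z\longrightarrow\bigwedge^{z-1}\cZ^\vee\cong\cZ(c)
$$
on $U$ is also bijective at the generic point.
The resulting sections extend to sections of $\cB^0(c)$ on $\PP^m$, and these lie in $\cZ(c)$.
Thus, for $n\ge c$, global sections generate the generic stalk of $\cZ(n)$, and hence that of $\cT(n)$.
The latter stalk is nonzero.

\emph{Case 2: the support of $\cT$ is infinite and is not $\PP^m$.}
Then $m\ge2$.
Choose a closed point $x$ outside the support of $\cT$ near which all $\cH^q(\cC)$ are locally free.
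Let $\sigma\colon Y\to\PP^m$ be the blowup at $x$, with exceptional divisor $\Delta$.
Let $\pi\colon Y\to\PP^{m-1}$ be the projection from $x$, so that $\pi^*\cO(1)=\sigma^*\cO(1)\otimes\cO(-\Delta)$.
Put $\cC'=\mathbf R\pi_*\mathbf L\sigma^*\cC$.

The choice of $x$ ensures that $\cH^q(\mathbf L\sigma^*\cC)=\sigma^*\cH^q(\cC)$ for all $q$.
Hence $\cC'$ has no cohomology in negative degrees, and $\cT':=\cH^0(\cC')=\pi_*\sigma^*\cT$.
As the support of $\sigma^*\cT$ misses $\Delta$, we have $H^0(\cT'(n))=H^0(\cT(n))$ for all $n$.
In particular $\cT'\ne0$.

For $1\le i\le m-1$, the sheaf $\cO_\Delta(i\Delta)\cong\cO_{\PP^{m-1}}(-i)$ has no cohomology.
So $\mathbf R\sigma_*\cO(i\Delta)=\cO$ for these $i$, and the projection formula gives $\RG(\cC'(-i))\cong\RG(\cC(-i))$.
Since $\binom{m-2}{i-1}\le\binom{m-1}{i-1}$, we obtain $b(\cC')\le b(\cC)$.
The induction hypothesis applied to $\cC'$ completes the proof.
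\end{proof}

The following lemma turns Ext modules of graded components into hypercohomology.

\begin{lem}\label{sheafify}
Let $E$ be a finitely generated graded module over $P=R[T_0,\dots,T_m]$, let $a>a^*(E)$, and let $D$ be a quotient ring of $R$.
There is a bounded below complex $\cC$ of quasi-coherent sheaves on $\PP^m_D$, with coherent cohomology, such that
$$
\RHom_R(D,E_j)\cong\RG(\cC(j))\quad\text{for all }j\ge a.
$$
These isomorphisms commute with multiplication by the $T_i$.
\end{lem}

\begin{proof}
Let $J$ be an injective resolution of $E$ in the category of graded $P$-modules.
Since $P$ is flat over $R$, each $J_j$ is an injective resolution of $E_j$ over $R$.
Put $C=\Hom_R(D,J)$, and let $\cC$ be the associated complex of sheaves.
The modules $H^q(C)=\Ext^q_R(D,E)$ are finitely generated over $P$, as one sees from a resolution of $D$ by finitely generated free $R$-modules.

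Let $\check C$ be the \v Cech complex $P\to\bigoplus_iP_{T_i}\to\cdots$ and let $j\ge a$.
Direct limits of injective $R$-modules are injective, so $(\check C\otimes_PJ)_j$ is a bounded below complex of injective $R$-modules.
Its cohomology is $H^*_{P_+}(E)_j=0$, and therefore it is contractible.
Applying $\Hom_R(D,-)$ shows that $(\check C\otimes_PC)_j$ is exact.
This means that the natural map $C_j\to\RG(\cC(j))$ is an isomorphism in the derived category.
\end{proof}

We can now treat a local base ring.
That $d$ below is the limit of the depths, and assertion (2), go back to \cite[Proposition 3.1]{CJR} and its proof.
The new point is the bound in (1).

\begin{thm}\label{graded local}
Let $(R,\m,\kappa)$ be local, $A$ a homogeneous $R$-algebra and $E\ne0$ a finitely generated graded $A$-module.
Let $a>a^*(E)$, and put $\ell=\dim E/\m E$ and $d=\inf_{j\ge a}\depth E_j$.
If $\ell=0$, then $E_j=0$ for all $j\ge a$.
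If $\ell\ge1$, then $d$ is finite and the following hold.
\begin{enumerate}[\rm(1)]
\item One has $\depth E_j=d$ for all
$$
j\ge a+\ell-1+\sum_{i=1}^{\ell-1}\binom{\ell-2}{i-1}\mu^{d+i}(\m,E_{a+\ell-1-i}).
$$
\item For $j\ge a$, no nonzero element of $\Ext_R^d(\kappa,E_j)$ is annihilated by $A_1$.
\end{enumerate}
\end{thm}

\begin{proof}
If $\ell=0$, then $E_j=0$ for $j\gg0$ by Nakayama's lemma, and so $E=H^0_{A_+}(E)$ vanishes in degrees at least $a$.
Let $\ell\ge1$ and $m=\ell-1$.
Passing to $R[X]_{\m R[X]}$, we may assume that $\kappa$ is infinite.
Then there are $T_0,\dots,T_m\in A_1$ forming a system of parameters for $E/\m E$.
By Nakayama's lemma, $E$ is finitely generated over the polynomial ring $P=R[T_0,\dots,T_m]$, and its local cohomology modules with respect to $A_+$ and $P_+$ agree.

Take $\cC$ as in Lemma \ref{sheafify} with $D=\kappa$.
It is not exact, since $E_j\ne0$ for $j\gg0$.
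Let $\cT=\cH^e(\cC)$ be its lowest nonzero cohomology sheaf.
For $j\ge a$ we get
$$
\Ext^i_R(\kappa,E_j)=0\ \ (i<e),\qquad\Ext^e_R(\kappa,E_j)\cong H^0(\cT(j)).
$$
The last module is nonzero for $j\gg0$, so $e=d$.
A section of $\cT(j)$ killed by all $T_i$ is zero, which proves (2).
Finally, $h^{d+i}(\cC(a+m-i))=\mu^{d+i}(\m,E_{a+m-i})$ for $1\le i\le m$.
Thus (1) is Proposition \ref{sections} applied to $\cC(a+m)$.
\end{proof}

For a base ring that is not local, it is enough to look at the following primes.

\begin{dfn}\label{def critical}
Let $E$ be a finitely generated graded module over a homogeneous $R$-algebra $A$.
A prime ideal $\q$ of $R$ is \emph{critical for $E$} if there is no prime ideal $\p=(\bm x)\subsetneq\q$ such that all $H^i(\bm x;E)_\q$ are flat over $(R/\p)_\q$.
\end{dfn}

\begin{prop}\label{critical}
Only finitely many primes are critical for $E$.
For each $\q\in\spec R$, there are a critical prime $\p\subseteq\q$ and an integer $c\ge0$ such that
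$$
\depth(E_j)_\q=\depth(E_j)_\p+c\quad\text{for all }j\in\Z.
$$
\end{prop}

\begin{proof}
Let $\p=(\bm x)$ be a prime.
The finitely many nonzero modules $H^i(\bm x;E)$ are finitely generated over $A/\p A$.
By generic freeness \cite[Theorem 24.1]{Mat}, they become free over $R/\p$ after inverting some $f_\p\notin\p$.
So $\V(\p)\setminus\V(f_\p)$ contains no critical prime except possibly $\p$, and Lemma \ref{cover} gives the first assertion.

If $\q$ is critical, take $\p=\q$.
Otherwise choose $\p=(\bm x)\subsetneq\q$ as in the definition.
Each $H^i(\bm x;E_j)_\q$ is finitely generated and flat, hence free, over $(R/\p)_\q$.
Lemma \ref{koszul} gives the equality with $c=\depth(R/\p)_\q$.
Induction on $\height\q$ finishes the proof.
\end{proof}

The last result of this section gives a bound in terms of finitely many components.

\begin{thm}\label{graded finite}
Let $N$ be a finitely generated $R$-module and $m\ge1$.
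There is an integer $\beta$ with the following property.
Let $E$ be a finitely generated graded $R[T_0,\dots,T_m]$-module and $a>a^*(E)$.
If each of $E_a,\dots,E_{a+m}$ is isomorphic to a direct summand of $N$, then $\depth(E_j)_\q$ is constant for $j\ge a+m+2^{m-1}\beta$ at every $\q\in\spec R$.
\end{thm}

\begin{proof}
For each prime $\p$, let $h_\p$ be the cardinality of a finite generating set of $\p$, and let $f_\p$ be given by Lemma \ref{tail} for $c=h_\p+m$.
Choose finitely many primes $\p$ as in Lemma \ref{cover}.
Let $\beta$ be the maximum of the numbers $\mu^i(\p,N)$, for these $\p$ and $i\le h_\p+m$.

Let $\q\in\V(\p)\setminus\V(f_\p)$ for one of these primes.
Localize at $\q$, and let $\kappa$ be the residue field.
Put $D=R/\p$, $\delta=\depth D$, $h=h_\p$, $c=h+m$ and $X_j=\RHom_R(D,E_j)$.
Recall that $\depth E_j=\depth X_j$.
For $a\le j\le a+m$ and $i\le c$, the $D$-module $H^i(X_j)$ is free of rank $\mu^i(\p,E_j)\le\beta$.
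For these $j$ we also have $\depth\tau^{>c}X_j>c+\delta$.

Take $\cC$ on $\PP^m_D$ as in Lemma \ref{sheafify}.
If $E_a=\dots=E_{a+m}=0$, then $\cC=0$ by (B2), so $E_j=0$ for all $j\ge a$ and we are done.
Assume otherwise.
Truncating $\RHom(\cU,\cC)$ in degree $c$ and using (B2), we get an exact triangle $\cC'\to\cC\to\cC''\to$ such that
$$
\RG(\cC'(j))\cong\tau^{\le c}X_j,\qquad\RG(\cC''(j))\cong\tau^{>c}X_j\qquad(a\le j\le a+m).
$$

Let $j\ge a+m$.
The linear resolution of the ideal $(T_0,\dots,T_m)^{j-a-m}$ gives a resolution of $\cO(j)$, of length at most $m$, by finite direct sums of $\cO(a),\dots,\cO(a+m)$.
It follows that $\RG(\cC'(j))$ is perfect over $D$ and that
\begin{equation}\label{eq tail}
\depth\RG(\cC''(j))>c+\delta-m=h+\delta.
\end{equation}
Let $\cD$ be the derived restriction of $\cC'$ to $\PP^m_\kappa$.
Since $\RG(\cD(u))\cong\kappa\otimes_D^{\mathbf L}\RG(\cC'(u))$ for all $u$, we have
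\begin{equation}\label{eq head}
\depth\RG(\cC'(j))=\delta+\inf\RG(\cD(j)).
\end{equation}

For $a\le u\le a+m$, the complex $\tau^{\le c}X_u$ is the direct sum of its shifted cohomology modules, because they are free.
Thus $h^i(\cD(u))$ equals $\mu^i(\p,E_u)$ for $i\le c$, and is zero for $i>c$.
By (B2), $\cD$ has bounded coherent cohomology.
One of these modules $E_u$ is nonzero, and the grade of $\p$ on it is at most $h$.
Hence $h^i(\cD(u))\ne0$ for some $i\le h$, so the lowest nonzero cohomology sheaf of $\cD$ lies in a degree $e\le h$.

Proposition \ref{sections}, applied to $\cD(a+m)$, now gives $\inf\RG(\cD(j))=e$ for all $j\ge a+m+2^{m-1}\beta$.
For such $j$, \eqref{eq tail} and \eqref{eq head} show that $\depth X_j=\delta+e$.
\end{proof}

\section{Effective stability of depths of localizations of modules}

We return to the notation of the introduction, prove the main results and end with examples.
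The passage from $G_j$ to $M/I^{j+1}M$ is made by the next lemma.

\begin{lem}\label{passage}
Let $(R,\m,\kappa)$ be local, $I\subseteq\m$ and $M\ne0$, and put $d=d(\m)$.
If $j\ge a$ and $\depth G_j=d$, then
$$
\depth M/I^{j+1}M=\min\{\depth M,\ d\}.
$$
\end{lem}

\begin{proof}
If $d=\infty$, then $I^aM=0$ by Nakayama's lemma and the assertion is clear.
Let $d<\infty$, and write $F^i=\Ext^i_R(\kappa,-)$.
We claim that $\depth I^tM>d$ for all $t\ge a$.

For $t\ge a$, the map $F^i(I^{t+1}M)\to F^i(I^tM)$ is injective if $i\le d$ and bijective if $i<d$, because $\depth G_t\ge d$.
On the other hand, $F^i(I^tM)\to F^i(I^aM)$ is zero for $t\gg0$.
To see this, let $C=\Hom_R(L,I^aM)$, where $L$ is a resolution of $\kappa$ by finitely generated free modules, and let $Z$ be the cocycles in $C^i$.
The Artin--Rees lemma gives $Z\cap I^{t-a}C^i\subseteq IZ$ for $t\gg0$, and $IZ$ consists of coboundaries.
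It follows that $F^i(I^tM)=0$ for $i<d$ and all $t\ge a$, and that $F^d(I^tM)=0$ for $t\gg0$.

Suppose that $t\ge a$ and $F^d(I^{t+1}M)=0$.
Then $F^d(I^tM)$ embeds in $F^d(G_t)$.
For $x\in I$, the composite $I^tM\to G_t\xrightarrow{x}G_{t+1}$ factors through $I^{t+1}M$.
So the image of this embedding is annihilated by the degree one part of the Rees algebra, and it is zero by Theorem \ref{graded local}(2).
The claim follows by descending induction.

By the claim, for $t\ge a$ the map $F^i(M)\to F^i(M/I^tM)$ is bijective if $i<d$ and injective if $i=d$.
This proves the lemma when $\depth M\le d$.
If $\depth M>d$, it shows that $\depth M/I^tM\ge d$ for all $t\ge a$.
Then $F^{d-1}(M/I^jM)=0$, so the nonzero module $F^d(G_j)$ embeds in $F^d(M/I^{j+1}M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(1)} and {\rm(2)}]
Note that $a>a^*(G_\p)$ for every prime $\p$.

(1): If $\ell(\p)=0$, then $(I^aM)_\p=0$ and $d(\p)=\infty$, so there is nothing to prove.
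Otherwise, Theorem \ref{graded local} gives $\depth(G_j)_\p=d(\p)$ for all $j\ge k(\p)-1$, and Lemma \ref{passage} applies.

(2): The set $\Sigma$ is finite by Proposition \ref{critical}.
Both sides of \eqref{star} are infinite outside $\supp(M/IM)$, so let $\q\in\supp(M/IM)$.
Choose $\p$ and $c$ as in Proposition \ref{critical} for $E=G$.
Then $\p\in\supp(M/IM)$ and $d(\q)=d(\p)+c$.

We show that $\depth(G_j)_\p=d(\p)$ for all $j\ge k-1$.
This is Theorem \ref{graded local} if $\p\in\Sigma$, and it is trivial if $d(\p)=\infty$.
In the remaining case $(G_j)_\p\ne0$ for all $j\ge0$, since $G$ is generated in degree zero and $\ell(\p)\ge1$.
For $j\ge a$ we then have
$$
d(\p)\le\depth(G_j)_\p\le\dim(M/IM)_\p\le d(\p).
$$
Consequently $\depth(G_j)_\q=d(\q)$ for all $j\ge k-1$, and Lemma \ref{passage} gives \eqref{star}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\beta$ as in Theorem \ref{graded finite} with $m=r-1$.
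The generators of $I$ make $G$ a finitely generated graded $R[T_0,\dots,T_m]$-module.
So, for every $\q\in\supp(M/IM)$, the depth of $(G_j)_\q$ is constant for $j\ge k-1$.
This constant is $d(\q)$ by Theorem \ref{graded local}, and Lemma \ref{passage} applies.
\end{proof}

In the two most common situations, an integer $k$ can be read off from Betti numbers, with no need to find the critical primes.

\begin{cor}\label{betti}
Let $r\ge2$ be an integer with $\ell(\p)\le r$ for all $\p\in\supp(M/IM)$.
Then \eqref{star} holds with $k=a+r+2^{r-2}\beta$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $\bar R$ is a quotient of a regular ring $Q$, and each of $G_a,\dots,G_{a+r-2}$ has a resolution by free $Q$-modules of rank at most $\beta$.
\item $R$ is local, $\bm x$ minimally generates its maximal ideal, and $H^i(\bm x;G_j)$ has length at most $\beta$ for all $i$ and all $a\le j\le a+r-2$.
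\end{enumerate}
\end{cor}

\begin{proof}
(1): Regard $G$ as a graded module over a polynomial ring over $Q$.
Over a regular local ring, the Bass numbers of a module are its Betti numbers in reverse order.
Hence the Bass numbers of $G_a,\dots,G_{a+r-2}$ over the localizations of $Q$ are at most $\beta$.
Apply Theorem \ref{graded local} over these localizations, and then Lemma \ref{passage}.

(2): Write $\widehat R$ as a quotient of a regular local ring $Q$ of the same embedding dimension.
The lengths in question are the Betti numbers of $\widehat{G_j}$ over $Q$.
Completion preserves $a^*(G)$ and the analytic spread at the maximal ideal, which bounds the analytic spreads at all other primes.
So (1) applies to $\widehat R$.
As in the proof of \cite[Corollary 4.3]{K1}, the assertion descends to $R$ by the depth formula for flat local maps \cite[Proposition 1.2.16]{BH}.
\end{proof}

\begin{rmk}
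By \cite[Proposition 4.7]{K1}, whenever \eqref{star} holds, the modules $M/I^tM$ with $t\ge k$ have the same associated primes and the same regular sequences, and every ideal has the same grade on them.
Our bounds therefore apply to these invariants too.
\end{rmk}

It remains to prove optimality.
We first build a complex for which Proposition \ref{sections} is sharp, and then encode it in the Bass numbers of a graded module.
The representation by line bundles in Step 2 is the free monad used by Eisenbud and Schreyer \cite{ES}.

\begin{proof}[Proof of Theorem \ref{main}{\rm(3)}]
Let $K$ be an algebraically closed field.
Put $m=\ell-1\ge1$ and $n=\sum_{i=1}^m\binom{m-1}{i-1}b_i$.

\emph{Step 1.}
On $\PP^m_K$ let $\cB=\cO\oplus\bigoplus_{i=1}^m\Omega^i(i)^{\oplus b_i}$, and let $w+1$ be its rank.
The dual bundle is globally generated.
The $w\times(w+1)$ matrices of rank less than $w$ have codimension at least two, so a general map $\cB\to\cO^w$ is surjective outside a closed set of codimension at least two.
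Its kernel is reflexive of rank one, hence invertible, and it is isomorphic to $\det\cB=\cO(-n)$.
Let $\cD$ be the complex $\cB\to\cO^w$, placed in degrees $0$ and $1$ and twisted by $\cO(-a-m)$.
Then
\begin{equation}\label{eq D}
\begin{gathered}
H^0(\cD(j))\ne0\iff j\ge a+m+n,\\
\RG(\cD(a+m-i))\cong K^{b_i}[-i]\quad(1\le i\le m),
\end{gathered}
\end{equation}
where the second line follows from Bott's formula.

\emph{Step 2.}
The dual complex $\cD^\vee$ lies in degrees $-1$ and $0$.
Resolve it by a complex in nonpositive degrees whose terms are finite direct sums of line bundles $\cO(-c)$ with $c\ge0$.
Dualizing gives a quasi-isomorphism $\cD\to\cJ$, where $\cJ$ lies in nonnegative degrees and its terms are finite direct sums of line bundles $\cO(c)$ with $c\ge0$.
Put $J=\bigoplus_{j\ge0}\Gamma(\cJ(j))$, a complex of graded $K[T_0,\dots,T_m]$-modules.
Then $H^q(J)_j=H^q(\cD(j))$ for all $j\ge0$.

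Let $B=K[[y_1,\dots,y_\ell]]$ with maximal ideal $\n$, and let $P=B[T_0,\dots,T_m]$.
Let $F$ be the Koszul resolution of $K$ over $B$, placed in degrees $-\ell,\dots,0$.
The complex $Y=F\otimes_KJ$ is quasi-isomorphic to $J$, so it is exact in negative degrees.
Putting $E=\cok(Y^{-1}\to Y^0)$, we obtain an exact sequence
\begin{equation}\label{eq Y}
0\to Y^{-\ell}\to\cdots\to Y^{-1}\to Y^0\to E\to0.
\end{equation}
Each $Y^q$ is a finite direct sum of modules $P(c)_{\ge0}$ with $c\ge0$.
These are generated in degree zero, have regularity zero and have negative $a^*$-invariant.
Hence $E$ is generated in degree zero, has regularity at most zero, and satisfies $a^*(E)<0$.

\emph{Step 3.}
In each degree $j\ge0$, \eqref{eq Y} is a free resolution of $E_j$ over $B$.
For $u\ge1$ it gives
$$
\Tor^B_u(K,E_j)\cong H^{-u}(K\otimes_BY)_j\cong\bigoplus_{q\ge0}{\textstyle\bigwedge^{u+q}}K^\ell\otimes_KH^q(\cD(j)).
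$$
Since $\Ext_B^v(K,-)\cong\Tor^B_{\ell-v}(K,-)$, we get
$$
\mu_B^v(\n,E_j)=\sum_{q=0}^v\binom{\ell}{v-q}h^q(\cD(j))\qquad(0\le v\le m).
$$
By \eqref{eq D}, the module $E_j$ has depth zero if and only if $j\ge a+m+n$.
For $1\le i\le m$, the module $E_{a+m-i}$ has depth at least $i$, and its $i$th Bass number over $B$ is $b_i$.
Moreover, $F$ becomes contractible at every nonmaximal prime of $B$, and hence so does each $Y_j$.
Thus each $E_j$ is free at those primes.

\emph{Step 4.}
Put
$$
E'=E\oplus P\oplus P/(T_1,\dots,T_m)\oplus P/P_+^a.
$$
The components of the last three summands are free over $B$.
We have $a^*(E')=a-1$ and $\dim E'/\n E'=\ell$.
Let $(R,\m)$ be the localization of $P$ at $\n P+P_+$, and put $I=P_+R$ and $M=E'\otimes_PR$.
As $E'$ is generated in degree zero, $G\cong E'$, and $M/I^tM\cong\bigoplus_{j<t}E'_j$ as $B$-modules.
Therefore $d(\m)=0$, and
$$
\depth M/I^tM=0\iff t\ge a+\ell+n.
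$$

Let $1\le i\le m$ and $j=a+m-i$.
Since $\depth G_j\ge i$, the number $\mu^i_R(\m,G_j)$ is the dimension of the socle of $H^i_\m(G_j)=H^i_\n(E_j)$.
The ring $R$ acts on this module through $B$, so the number is $b_i$.
It follows that $k(\m)=a+\ell+n$, and that the depth changes between $t=k(\m)-1$ and $t=k(\m)$.
At a prime $\p\ne\m$ containing $I$, all $(G_j)_\p$ are nonzero and free over the Cohen--Macaulay ring $(R/I)_\p$, and so $\p\notin\Sigma$.
Thus $k\le k(\m)$, and equality holds by (2).

Finally, consider the idealization $R'=R\ltimes M$, with the ideal $IR'$ and the module $R'$.
Its associated graded module is $P\oplus E'$.
For $i\le m$, the $i$th local cohomology module of its $j$th component is again $H^i_\n(E_j)$, on which $R'$ acts through $B$.
Hence the two preceding paragraphs apply to $R'$ as well.
\end{proof}

\begin{ex}
Take $a=0$, $\ell=2$ and $b_1=b$ in the construction above.
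Then $R$ is regular of dimension four and $G$ has regularity zero.
The module $M/IM$ has first Bass number $b$, and $M/I^tM$ has depth zero exactly when $t\ge b+2$.
So the Bass numbers cannot be omitted from the bound, even when the ring and the ideal are fixed.
\end{ex}

\begin{ex}\label{ex one}
The following module appears in \cite[Example 4.6]{K1}.
Let $R=K[x,y,z]$, $I=(x)$ and $M=R/(x^ny,x^nz)$ with $n\ge1$.
Then $G\cong K[y,z][T]/(T^ny,T^nz)$, so $a^*(G)=n-1$ and all analytic spreads are at most one.
With $a=n$, Theorem \ref{main} gives $k=n+1$.
This is the least possible value: at $(x,y,z)$, the depth of $M/I^tM$ is $2$ for $1\le t\le n$ and $0$ for $t>n$.
\end{ex}

\begin{rmk}
The extremal examples have either $R$ regular or $M=R$.
We do not know whether all the values in Theorem \ref{main}(3) can be realized with both conditions at once.
The simplified bounds of Theorem \ref{main2} and Corollary \ref{betti} are not claimed to be optimal.
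\end{rmk}

\end{document}
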